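\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\bx}{\hfill$\blacksquare$\par}

\title{A short proof of Grossi's theorem on the type of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, free of differentiation and of numerical approximation, that a complex hyperbolic $(n_1,n_2,n_3)$-triangle group has type $A$ for $n_1\le9$ and type $B$ for $n_1\ge14$.
\end{abstract}

\maketitle

\section{Introduction}

Take complex geodesics $C_1,C_2,C_3$ in the complex hyperbolic plane, with angle $\pi/n_i$ between $C_i$ and $C_{i+1}$. The complex reflections $I_1,I_2,I_3$ in these geodesics generate an \emph{$(n_1,n_2,n_3)$-triangle group}. Throughout, $n_i\in\mathbb N\cup\{\infty\}$ and
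$$3\le n_1\le n_2\le n_3,\qquad (n_1,n_2,n_3)\ne(3,3,3).$$
The triples with $n_1=2$ and the triple $(3,3,3)$ admit no deformation and have no type. For the others, the groups form a canonical path that starts at a group preserving a real hyperbolic plane. The \emph{type} of the triple, $A$ or $B$, records which of the words
$$W_A:=I_3I_2I_1I_2,\qquad W_B:=I_1I_2I_3$$
is the first to turn regular elliptic along this path (see Subsection 2.2).

The following statement was conjectured by Schwartz [Sch2, Conjecture 5.2] and first proved by Grossi [Gro].

\head{1.1. Theorem.}\emph{The type of $(n_1,n_2,n_3)$ is $A$ whenever $n_1\le9$, and it is $B$ whenever $n_1\ge14$.}

\medskip

The type matters because of another conjecture in [Sch2]: the triangle group should be a discrete and faithful image of the abstract reflection group exactly as long as neither word is elliptic. This is known, for example, for ideal triangles [GoP], [Sch1], for large $n_1$ [Sch3], and for the triples $(3,3,n)$ [PWX].

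Our proof takes place in the plane with coordinates $X=2\Re\tau+3$ and $Y=|\tau+6|^2-27$, where $\tau=\tr W_B$. There the canonical path is a straight segment, and $W_B$ is regular elliptic in the region $Y^2<4X^3$. Follow the segment until $W_A$ stops being loxodromic. If $n_1\ge14$, it crosses the positive $X$-axis, which lies in that region. If $n_1\le9$, then, apart from one point for the triple $(3,3,4)$, each of its points satisfies either $X<0$, or $X<\frac19$ and $Y>\frac2{27}$. So it misses the region. The only trigonometric input consists of two estimates, each with a short exact proof (Lemma 4.1).

Grossi compares the circle described by $\tau$ with three auxiliary lines. This leads to ten inequalities, checked by differentiation and with computed values of cosines. We keep two of his ideas: for type $B$ it is enough to exhibit one early parameter at which $W_B$ is regular elliptic, and $W_B$ is loxodromic while $\Re\tau<-\frac32$. Earlier partial results are in [W-G], [Pra] and [Sch3]. Wang [Wan] determined the type of every triple from the sign of one polynomial, by a long chain of polynomial inequalities.

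The closest work is that of Liao and Parker [LiP]. They study $W_B$ in the groups where $W_A$ is elliptic or parabolic, and obtain a refinement of Theorem 1.1 that involves $n_2$ as well as $n_1$. They use the classical expression of the discriminant as a square minus a cube, and they compute $X$ and $Y$ as polynomials in four traces. Our Lemma 2.3.1 is their Lemma 2.2 in other variables, and the constant $\frac49$ below corresponds to the constant $\frac{50}9=6-\frac49$ of their Theorem 1.4. We claim no novelty for these ingredients, and we do not reprove their refinement. The contribution of this note is the short passage from the formulas to Theorem 1.1, given in Section 3. Beyond the basic definitions, the only result we quote is Goldman's trace criterion.

\section{Preliminaries}

\head{2.1. Reflections and the discriminant.}Let $V$ be $\mathbb C^3$ with a hermitian form $\langle\cdot,\cdot\rangle$ of signature $(2,1)$, linear in the first argument. The negative lines of $V$ form the complex hyperbolic plane. If $\langle p,p\rangle=1$, the negative lines orthogonal to $p$ form the complex geodesic with \emph{polar vector} $p$. The reflection in this geodesic is
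$$x\mapsto2\langle x,p\rangle p-x,$$
an element of $\SU(V)$. Complex geodesics with polar vectors $p,p'$ make the angle $\pi/n$ when $|\langle p,p'\rangle|=\cos(\pi/n)$. An elliptic element is \emph{regular} if its eigenvalues are distinct.

\head{2.1.1. Lemma {\rm[Gol, Theorem 6.2.4]}.}\emph{Put $f(z):=|z|^4-8\Re(z^3)+18|z|^2-27$. An element $J\in\SU(V)$ is loxodromic if and only if $f(\tr J)>0$, and is regular elliptic if and only if $f(\tr J)<0$.}

\medskip

For real $z$ we have $f(z)=(z+1)(z-3)^3$. For any $z$, the identity $\Re(z^3)=4(\Re z)^3-3|z|^2\Re z$ gives
\begin{equation}
f(z)=\bigl(|z+6|^2-27\bigr)^2-4\,(2\Re z+3)^3.\tag{2.1.2}
\end{equation}
This is a classical form of the equation of the deltoid; see [Mac] and [LiP, Theorem 2.1].

\head{2.2. The canonical path.}Put $r_i:=\cos(\pi/n_i)$, so that $\frac12\le r_1\le r_2\le r_3\le1$ and $r_3>\frac12$. As usual, triangles are nondegenerate: the polar vectors $p_1,p_2,p_3$ of the sides form a basis of $V$. Multiplying them by unit scalars, we arrange that
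$$\langle p_1,p_2\rangle=r_1,\qquad\langle p_2,p_3\rangle=r_2,\qquad\langle p_1,p_3\rangle=r_3\varepsilon,\qquad|\varepsilon|=1.$$
Put $t:=\Re\varepsilon$. The Gram matrix has positive trace, so it has signature $(2,1)$ exactly when its determinant
$$\Delta:=1+2r_1r_2r_3t-(r_1^2+r_2^2+r_3^2)$$
is negative. Replacing $\varepsilon$ by $\bar\varepsilon$ changes the triangle by an antiholomorphic isometry. Hence the triangles are parametrized, up to isometry, by the values $t\in[-1,1]$ with $\Delta<0$ (compare [Pra, Proposition 1]). The \emph{canonical path} runs through these values in increasing order, starting at $t=-1$.

For each of the two words, take the infimum of the parameters on the path at which it is regular elliptic, or $+\infty$ if there are none. The triple has \emph{type $A$} if the infimum for $W_A$ is strictly the smaller one, and \emph{type $B$} if the infimum for $W_B$ is.

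\head{2.3. Traces along the path.}Write $I_i=2P_i-1$, where $P_ix:=\langle x,p_i\rangle p_i$. Then $\tr P_i=1$, $\tr P_iP_j=|\langle p_i,p_j\rangle|^2$ and $\tr P_1P_2P_3=r_1r_2r_3\varepsilon$. Also, $W_A$ is the product of the reflections with polar vectors $p_3$ and $I_2p_1=2r_1p_2-p_1$. Expanding the products gives the well-known formulas (compare [Pra])
$$\tau:=\tr W_B=8r_1r_2r_3\varepsilon-4(r_1^2+r_2^2+r_3^2)+3,\qquad\tr W_A=4\,|2r_1r_2-r_3\varepsilon|^2-1.$$
Define
$$u:=4\sin^2\frac\pi{n_1},\qquad v:=4\sin^2\frac\pi{n_2},\qquad w:=4\sin^2\frac\pi{n_3},$$
$$s:=u+v,\qquad m:=3-u-v-w,\qquad R:=8r_1r_2r_3.$$
Thus $u\ge v\ge w\ge0$ and $R^2=(4-u)(4-v)(4-w)$. Finally, put
$$X:=2\Re\tau+3,\qquad Y:=|\tau+6|^2-27,$$
so that, by (2.1.2),
$$f(\tau)=Y^2-4X^3.$$

\head{2.3.1. Lemma {\rm(compare [LiP, Lemma 2.2])}.}\emph{We have}
\begin{gather}
X=2Rt-2m-9,\qquad 8\Delta=X-1,\qquad Y=R^2-27-m(m+9+X),\tag{1}\\
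\tr W_A=3+X_A-X,\qquad\text{where}\quad X_A:=1-2s+uv+w.\tag{2}
\end{gather}
\emph{The value of $Y$ at $X=X_A$ is}
\begin{equation}
Y_A:=1-3(1-s)^2+uv(1+s)-(3-s)w.\tag{3}
\end{equation}

\head{Proof.}Since $4(r_1^2+r_2^2+r_3^2)=9+m$, we have $8\Delta=2Rt-2m-10$ and $\tau+6=R\varepsilon-m$. The latter gives the formula for $X$, as well as $Y=R^2+m^2-2Rtm-27$. Substituting $2Rt=X+2m+9$ proves (1). The same substitution in
$$\tr W_A=(16-4s+uv)+3-w-2Rt$$
proves (2). Lastly, $m+9+X_A=13-3s+uv$, so at $X=X_A$
$$Y=(16-4s+uv)(4-w)-27-(3-s-w)(13-3s+uv),$$
which expands to (3).\bx

\medskip

By (1), we may use $X$ in place of $t$ as the parameter, and the condition $\Delta<0$ reads $X<1$. By (2) and Lemma 2.1.1, $W_A$ is loxodromic for $X<X_A$ and regular elliptic for $X_A<X<X_A+4$.

\head{2.3.2. Lemma.}\emph{If $X_A\le1$, the path starts below $X_A$ and passes through every value between its starting value and $X_A$. If $X_A<1$ and $n_1<\infty$, it continues beyond $X_A$.}

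\head{Proof.}Let $t_A$ be the value of $t$ with $X=X_A$. By (2), $t_A-t$ has the sign of $|2r_1r_2-r_3\varepsilon|-1$. Taking $\varepsilon=-1$, the inequality $2r_1r_2+r_3>1$ gives $t_A>-1$. Taking $\varepsilon=1$, the inequalities
$$-1<2r_1r_2-r_3\le(2r_1-1)r_3\le1$$
give $t_A\le1$, and $t_A<1$ if $r_1<1$. The only other constraint on the path is $X<1$.\bx

\section{Proof of the theorem}

We use Lemma 4.1 from the next section: $u<\frac15$ if $n_1\ge14$, and $u>\frac49$ if $n_1\le9$. The labels (1), (2), (3) refer to Lemma 2.3.1.

\head{3.1. Proposition.}\emph{Every triple with $n_1\ge14$ has type $B$.}

\head{Proof.}Here $u,v,w<\frac15$. Hence $s<\frac25$ and $\frac{12}5<m\le3$, and $0<X_A\le1$ by (2). By (3),
$$Y_A\le1-3\cdot\frac9{25}+\frac1{25}\cdot\frac75=-\frac3{125}<0.$$
On the other hand, $R^2\ge64-16(u+v+w)=16(1+m)$. So at $X=0$, formula (1) gives
$$Y\ge16(1+m)-27-m(m+9)=1-(3-m)(4-m)>1-\frac35\cdot\frac85>0.$$
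Therefore $Y$ vanishes at some $X_0\in(0,X_A)$. The path starts at $X=-2R-2m-9<0$, so it passes through $X_0$ by Lemma 2.3.2. At this point $f(\tau)=-4X_0^3<0$. Thus $W_B$ is regular elliptic at $X_0$, while $W_A$ is loxodromic for all $X<X_A$.\bx

\head{3.2. Proposition.}\emph{Every triple with $n_1\le9$ has type $A$.}

\head{Proof.}We show that $X_A<\frac19$ and that $f(\tau)>0$ for all $X\le X_A$. This suffices: by Lemma 2.3.2, $W_A$ is then regular elliptic just after $X_A$, while $W_B$ is loxodromic up to $X_A$ and, by continuity, slightly beyond.

If $X<0$, then $f(\tau)=Y^2-4X^3>0$. So we may assume that $0\le X\le X_A$.

If $n_2=3$, then $u=v=3$ and $X_A=w-2$. This is nonnegative only for the triple $(3,3,4)$, where $X=X_A=0$, $Y=Y_A=-5$ and $f(\tau)=25$.

If $n_2\ge4$, then $w\le v\le2$, and (2) gives
$$X_A\le1-2u+(u-1)v\le\max\{1-2u,\,-1\},$$
because the middle term is affine in $v\in[0,2]$. Since $X_A\ge0$ and $u>\frac49$, it follows that
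$$u\le\frac12\qquad\text{and}\qquad X\le X_A\le1-2u<\frac19.$$
In particular $m>0$, so $Y\ge Y_A$ by (1). Using $w\le v\le u\le\frac12$ in (3), we get
\begin{align*}
Y&\ge1-3(1-u-v)^2+uv-(3-u-v)v\\
&=1-3(1-u)^2+v(3-4u-2v)\ \ge\ 1-3(1-u)^2\ >\ 1-3\cdot\frac{25}{81}=\frac2{27}.
\end{align*}
Hence $Y^2>\frac4{729}>4X^3$, that is, $f(\tau)>0$.\bx

\medskip

Theorem 1.1 is proved.

\head{3.3. Remark.}The same segment gives a test for $10\le n_1\le13$, a variant of Wang's criterion [Wan, Theorem 1.1]. In this range $u<\frac12$, so $m>0$, $X_A\le1-2u$ and $(u-v)^2\le u-v$. By Lemma 2.3.1, the value of $Y$ at $X=0$ is
$$Y_A+mX_A=1-s-(u-v)^2-wX_A\ge(1-2u)(1-w)>0.$$
Thus $Y-2X^{3/2}$ is positive at $X=0$ and strictly decreasing for $X\ge0$. The discriminant $f(\tau)$ is positive before the unique zero of this function and negative just after it. Consequently the triple has type $A$ if $X_A\le0$. If $X_A>0$, it has type $A$ when $Y_A>2X_A^{3/2}$ and type $B$ when $Y_A<2X_A^{3/2}$.\bx

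\section{Estimating two sines}

\head{4.1. Lemma.}\emph{We have $4\sin^2\frac\pi{14}<\frac15$ and $4\sin^2\frac\pi9>\frac49$.}

\head{Proof.}For $k=1,3,5$, the number $\zeta=e^{ik\pi/7}$ is a root of $(\zeta^7+1)/(\zeta+1)$. Dividing this polynomial by $\zeta^3$ shows that the three numbers $c=\zeta+\zeta^{-1}=2\cos\frac{k\pi}7$ are the roots of $c^3-c^2-2c+1$. The cubic equals $-\frac1{125}$ at $c=\frac95$, so its largest root $2\cos\frac\pi7$ exceeds $\frac95$. Hence $4\sin^2\frac\pi{14}=2-2\cos\frac\pi7<\frac15$.

The sine is strictly concave on $[0,\frac\pi6]$, so $\sin\frac\pi9>\frac23\sin\frac\pi6=\frac13$.\bx

\section{References}

\begingroup
\parindent0pt\parskip3pt

[Gol] W.~M.~Goldman, \emph{Complex Hyperbolic Geometry}, Oxford Mathematical Monographs, Oxford University Press, 1999.

[GoP] W.~M.~Goldman, J.~R.~Parker, \emph{Complex hyperbolic ideal triangle groups}, J.~Reine Angew.~Math. \textbf{425} (1992), 71--86.

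[Gro] C.~H.~Grossi, \emph{On the type of triangle groups}, Geom.~Dedicata \textbf{130} (2007), 137--148; arXiv:0707.3628.

[LiP] W.~Liao, J.~R.~Parker, \emph{On the type of a complex hyperbolic triangle group}, arXiv:2610.03422 (2026).

[Mac] \emph{Tricuspoid}, MacTutor History of Mathematics Archive,\\ \texttt{mathshistory.st-andrews.ac.uk/Curves/Tricuspoid/}.

[PWX] J.~R.~Parker, J.~Wang, B.~Xie, \emph{Complex hyperbolic $(3,3,n)$ triangle groups}, Pacific J.~Math. \textbf{280} (2016), 433--453.

[Pra] A.~Pratoussevitch, \emph{Traces in complex hyperbolic triangle groups}, Geom.~Dedicata \textbf{111} (2005), 159--185.

[Sch1] R.~E.~Schwartz, \emph{Ideal triangle groups, dented tori, and numerical analysis}, Ann.~of Math.~(2) \textbf{153} (2001), 533--598.

[Sch2] R.~E.~Schwartz, \emph{Complex hyperbolic triangle groups}, Proceedings of the International Congress of Mathematicians (Beijing, 2002), Vol.~II, 339--349.

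[Sch3] R.~E.~Schwartz, \emph{Spherical CR Geometry and Dehn Surgery}, Ann.~of Math.~Stud. \textbf{165}, Princeton University Press, 2007.

[Wan] Y.~Wang, \emph{Classification of complex hyperbolic triangle groups by types}, arXiv:1910.08879 (2019).

[W-G] J.~Wyss-Gallifent, \emph{Complex Hyperbolic Triangle Groups}, Ph.D.~thesis, University of Maryland, 2000.

\endgroup

\end{document}
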